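# A short proof of the classification of kinematic conservation laws of compressible flow on a Riemannian manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anco, Dar and Tufail classified the conserved densities of the compressible Euler equations on a Riemannian manifold that contain no derivatives of the fluid variables, both on moving domains and on moving surfaces. We give short, self-contained proofs of both classifications. On domains, one identity between 1-forms reduces the problem to the first integrals of a free particle. On surfaces, a scaling removes the curvature, and a few test fields determine the density. The result on domains is a single formula for all non-degenerate smooth equations of state.

## 1. Setting and results

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\ge2$. All objects are smooth. The Euler equations are

$$
u_t+\nabla_uu=-\rho^{-1}\operatorname{Grad}P,\qquad \rho_t+\operatorname{Div}(\rho u)=0,\qquad S_t+dS(u)=0, \tag{1}
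$$

with $P=P(\rho,S)$, where $\rho>0$ and $S$ range over open intervals. Fix $e(\rho,S)$ with $\rho^2e_\rho=P$, and put

$$E=\rho\left(\tfrac12|u|^2+e\right),\qquad \gamma=1+\tfrac2n .$$

We call $P$ *polytropic* if $P=\sigma(S)\rho^\gamma+\text{const}$. In that case we drop the constant, which does not affect (1), and take $\rho e=\frac n2P$.

A *strip* is the set of all $(\rho,S)$ with $S$ in a nonempty open interval. Our only assumption is:

> **(N)** $P$ is not constant on any strip.

This is weaker than requiring $P_\rho\ne0$ or $P_S\ne0$ at every point, as in [1]. It cannot be dropped (§5).

A quantity is *kinematic* if it depends only on $t$, $x$ and the *state* $z=(u,\rho,S)$. Subscripts denote partial derivatives. The operators $D_t$, $\operatorname{Grad}$, $\operatorname{Div}$, $d$ and $\mathcal L_u$ act after a field $z$ has been substituted, and time derivatives are eliminated by (1). For quantities depending on $(t,x,S)$, expressions such as $\nabla\psi$, $\operatorname{div}\xi$ and $\mathcal L_\xi g$ are computed with $S$ held fixed.

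A kinematic scalar $T$, or a kinematic $p$-form $\alpha$ with $1\le p<n$, is *conserved* if

$$D_tT+\operatorname{Div}(Tu+\Phi)=0,\qquad\text{respectively}\qquad (D_t+\mathcal L_u)\alpha+d\beta=0,$$

for all fields. These are the local forms of the balance laws on domains and on $p$-dimensional surfaces moving with the fluid. The fluxes $\Phi,\beta$ may depend on any finite number of spatial derivatives of $z$, and need only exist locally on $M$. Functions of $(t,x)$ and closed forms $\eta(t,x)$ are conserved, by the Poincaré lemma. They are called *trivial*.

**Theorem 1 (moving domains).** *Fix an entropy value $S_0$. A kinematic scalar is conserved if and only if, up to a trivial term, it equals*

$$
T=aE+\rho\langle\xi,u\rangle+\rho\psi+\int_{S_0}^S a_SP\,dS,\qquad a=f(S)-\lambda t+\tfrac12\mu t^2,\quad \xi=\zeta-t\nabla\psi, \tag{2}
$$

*where the functions $f(S)$ and $\psi(x,S)$, the vector field $\zeta(x,S)$ and the constants $\lambda,\mu$ satisfy:*

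- *(i) $\mathcal L_\zeta g=\lambda g$ and $\mathcal L_{\nabla\psi}g=\mu g$;*
- *(ii) $a_SP_\rho\equiv0$ and $\xi_SP_\rho\equiv0$;*
- *(iii) $\lambda=\mu=0$ unless $P$ is polytropic.*

*A flux for (2) is $\Phi=P(au+\xi)-\int_{S_0}^S P(a_Su+\xi_S)\,dS$.*

**Theorem 2 (moving surfaces).** *Let $1\le p<n$. Every conserved kinematic $p$-form is trivial unless $p=1$ and $P=P(\rho)$. In that case the conserved forms are, up to trivial terms, exactly the constant multiples of the circulation form $u^\flat=g(u,\cdot)$.*

Formula (2) contains the familiar list. Call the following densities *basic*, where $f$ is arbitrary and $\zeta(x)$, $\nabla\psi(x)$ are Killing fields:

$$\rho,\qquad \rho f(S),\qquad E,\qquad \rho\langle\zeta,u\rangle,\qquad \rho\big(\psi-t\langle\nabla\psi,u\rangle\big).$$

They are mass, volumetric entropy, energy, momentum and Galilean momentum.

**Corollary 3.** *Modulo trivial terms, the conserved kinematic scalars are spanned by the following.*

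*(a) If $P$ is not polytropic and $P_\rho$ vanishes identically on no strip: the basic densities.*

*(b) If $P$ is polytropic: the basic densities, and the similarity and Galilean energies*

$$\rho\langle\zeta,u\rangle-\lambda tE,\qquad \rho\big(\psi-t\langle\nabla\psi,u\rangle\big)+\tfrac12\mu t^2E,$$

*where $\zeta(x)$ and $\psi(x)$ satisfy (i).*

*(c) If $P=\kappa(S)$: the basic densities, and*

$$\tfrac12\rho f(S)|u|^2-\int f\kappa'\,dS,\qquad \rho f(S)\langle\zeta,u\rangle,\qquad \rho f(S)\big(\psi-t\langle\nabla\psi,u\rangle\big),$$

*where $f$ is arbitrary and $\zeta(x)$, $\nabla\psi(x)$ are Killing.*

These cases are exhaustive if $P$ is analytic, or if $P_\rho$ vanishes either everywhere or nowhere, which is the alternative used in [1]. Theorem 1 also covers pressures for which $P_\rho$ vanishes on some strips only.

## 2. Previous work and what is new

In Euclidean space the classical laws, including the two polytropic ones, are in Ibragimov [2]. Completeness for an ideal gas goes back to Terent'ev and Shmyglevskii [3]. Anco and Dar [4, 5] treated $\mathbb R^n$ with a general equation of state satisfying $P_\rho\neq0$.

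The classification on manifolds is due to Anco, Dar and Tufail: Corollary 3 and Theorem 2 are Theorems 3.1 and 3.2 of [1]. Theirs is the only earlier proof I know. The recent paper [6] develops a general multiplier method for moving domains in three dimensions, and [7] treats incompressible flow.

The main contribution here is the proof.

- **Domains.** The proof in [1] derives seven determining equations, reduces them to a second system of six, and then solves three cases, one of which splits again. We use one 1-form identity, (G), and one scalar identity, (H). The first is integrated at once, and the second then becomes the equation for a first integral of a free particle. All equations of state are treated together, and the flux is found along with the density.
- **Surfaces.** The proof in [1] derives twelve tensor equations, involving the curvature, and then a second system of six. We derive no such system. Scaling leaves one constant-coefficient expression with three terms, which we test on linear and quadratic fields.

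The single formula (2), under the hypothesis (N), slightly extends [1]. We also correct two slips in Theorem 3.1 of its arXiv version. The last family in Corollary 3(c) is omitted there, and $nP$ should read $nP/\rho$ in the two polytropic densities. The formulas obtained in §4.1 of [1] agree with ours on both points.

The ingredients are classical. Identity (G) is the compatibility relation between a density and its flux, as in Friedrichs and Lax [8], written in the frame of the fluid. The link between the polytropic laws and the Schrödinger symmetry of a free particle is well known; see, for example, [9]. The index argument in §4 is the one that proves uniqueness of the Levi-Civita connection. No result of [1] is used.

Both proofs use the following observation.

**Lemma 4.** *Let $n\ge2$. If the Jacobian of $F:\mathbb R^n\to\mathbb R^n$ is $h(u)\,\mathrm{Id}$, then $h$ is constant, so $F(u)=hu+F(0)$.*

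*Proof.* Given $j$, choose $i\ne j$. Then, without summation, $\partial_jh=\partial_j\partial_iF^i=\partial_i\partial_jF^i=0$. ∎

## 3. Moving domains

Let $L$ be the derivative along free motion:

$$LT=\frac{d}{ds}\Big|_{s=0}T\big(t+s,x(s),x'(s),\rho,S\big),$$

where $x(s)$ is the geodesic with initial data $(x,u)$. Put

$$q=T/\rho,\qquad h=\rho^2q_\rho,$$

and let $q_u$ be the gradient of $q$ in $u$. By (1), a fluid particle has acceleration $-\rho^{-1}\operatorname{Grad}P$, and along its path $\dot\rho=-\rho\operatorname{Div}u$ and $\dot S=0$. Hence

$$
R:=D_tT+\operatorname{Div}(Tu)=\rho\dot q=LT-\langle q_u,\operatorname{Grad}P\rangle-h\operatorname{Div}u. \tag{3}
$$

Let $\delta$ be the exterior derivative in the state variables $(u,\rho,S)$ at fixed $(t,x)$. For a kinematic vector $\Phi$, let $\operatorname{div}\Phi$ be the value of $\operatorname{Div}\Phi$ at a point where $\nabla u$, $d\rho$ and $dS$ vanish.

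**Lemma 5.** *$T$ is conserved if and only if there are a kinematic vector $\Phi$ and a function $r(t,x)$ such that*

$$\delta\Phi=q_u\,\delta P+h\,\delta u, \tag{G}$$

$$LT+\operatorname{div}\Phi=r(t,x). \tag{H}$$

*If $r=0$, then $\Phi$ is a flux for $T$.*

*Proof.* If (G) holds, then (3) and the chain rule give

$$R+\operatorname{Div}\Phi=LT+\operatorname{div}\Phi. \tag{4}$$

Since $r(t,x)$ is locally a divergence, this proves sufficiency and the last assertion.

Conversely, suppose that $R$ is locally a divergence. Its integral is then unchanged by variations of $z$ with small support, so its Euler–Lagrange expressions vanish identically. In a chart, write the right side $\theta$ of (G) as $\theta^i=\theta^i_A\,\delta z^A$. By (3), $R=-\theta^i_A\,\partial_iz^A$ plus a kinematic term. Its Euler–Lagrange expressions are therefore

$$\Big(\frac{\partial\theta^i_A}{\partial z^B}-\frac{\partial\theta^i_B}{\partial z^A}\Big)\partial_iz^B+\text{kinematic terms}.$$

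Thus $\delta\theta=0$. The space of states at $x$ is convex, so integrating $\theta$ from a fixed state $(0,\rho_0,S_0)$ gives a smooth solution $\Phi$ of (G) on all of $M$.

Now (4) is both kinematic and locally a divergence. Its Euler–Lagrange expressions are just its $z$-derivatives, so it depends only on $(t,x)$. ∎

### Proof of Theorem 1

Let $T$ be conserved, and take $\Phi$ and $r$ from Lemma 5.

**Step 1: integrating (G).** The $\delta u$ part of (G) says $\Phi_u=h\,\mathrm{Id}$. By Lemma 4, $\Phi=hu+w$ with $h$ and $w$ independent of $u$. Since $h=\rho^2q_\rho$, it follows that $q_u$ is independent of $\rho$. The rest of (G) is

$$u\,\delta h+\delta w=q_u\,\delta P .$$

At any $(\rho,S)$ where $\delta P\ne0$, this shows that $q_u=au+\xi$, with a scalar $a$ and a vector $\xi$ independent of $u$. By (N), such points exist for a dense set of values of $S$. As $q_u$ is independent of $\rho$, continuity gives, everywhere,

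$$q_u=a(t,x,S)\,u+\xi(t,x,S),\qquad \delta h=a\,\delta P,\qquad \delta w=\xi\,\delta P .$$

Applying $\delta$ to the last two equations gives (ii). Consequently

$$m=\int_{S_0}^Sa_SP\,dS,\qquad y=\int_{S_0}^S\xi_SP\,dS$$

are independent of $\rho$, and

$$h=aP-m+h_0(t,x),\qquad w=P\xi-y+w_0(t,x).$$

Replace $(T,\Phi)$ by $(T+h_0,\ \Phi-h_0u-w_0)$. This changes $T$ by a trivial term, preserves (G) and (H) with a new $r$, and removes $h_0$ and $w_0$. Integrating $q_u=au+\xi$ and $\rho^2q_\rho=aP-m$ now gives

$$
T=\rho K+a\rho e+m,\qquad \Phi=(aP-m)u+P\xi-y, \tag{5}
$$

where

$$K=\tfrac12a|u|^2+\langle\xi,u\rangle+\psi(t,x,S).$$

Conversely, (5) satisfies (G) whenever (ii) holds.

**Step 2: reducing (H) to $LK=0$.** Substituting (5) into (H) gives

$$\rho\,LK+(\rho e+P)\langle\nabla a,u\rangle+a_t\rho e+P\operatorname{div}\xi+m_t-\operatorname{div}y=r,$$

where

$$
LK=\tfrac12|u|^2\langle\nabla a,u\rangle+\tfrac12(a_tg+\mathcal L_\xi g)(u,u)+\langle\xi_t+\nabla\psi,u\rangle+\psi_t. \tag{6}
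$$

The terms of degree three and two in $u$ give

$$\nabla a=0,\qquad \mathcal L_\xi g=-a_tg. \tag{7}$$

Taking the trace, $\operatorname{div}\xi=-\frac n2a_t$, and hence $\operatorname{div}y=-\frac n2m_t$. So, given (7), equation (H) reads

$$
\rho\,LK+a_t\left(\rho e-\tfrac n2P\right)+\left(1+\tfrac n2\right)m_t=r(t,x). \tag{8}
$$

We claim that the second and third terms vanish. Apply $\frac2n(\rho\partial_\rho-1)$, which kills the first term:

$$\gamma\,(aP-m)_t-a_t\,\rho P_\rho=-\tfrac2n r .$$

Now apply $\delta$. Since $\delta(aP-m)=a\,\delta P$ and $a_{tS}P_\rho=0$, we get

$$a_t\;\delta(\gamma P-\rho P_\rho)=0. \tag{9}$$

Suppose $a_{tS}\not\equiv0$. Then, at some time, $a_{tS}$ and $a_t$ are both nonzero on an interval of values of $S$. On the corresponding strip, (ii) gives $P_\rho=0$, and then (9) gives $\delta P=0$. This contradicts (N). Hence $a_t$ depends only on $t$, and $m_t=0$.

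By (9), either $a_t\equiv0$, or $\gamma P-\rho P_\rho$ is constant. The latter means that $P$ is polytropic, and then $\rho e=\frac n2P$. This proves the claim.

Thus $\rho\,LK=r$. Neither $LK$ nor $r$ depends on $\rho$, so $LK=0$: the function $K$ is a first integral of free motion.

**Step 3: reading off $K$.** By (6), $\psi_t=0$ and $\xi_t=-\nabla\psi$. So $\xi=\zeta(x,S)-t\nabla\psi$, and (7) becomes

$$\mathcal L_\zeta g-t\,\mathcal L_{\nabla\psi}g=-a_tg .$$

Since $a_t$ depends only on $t$, we obtain $a_t=-\lambda+\mu t$ with constants $\lambda,\mu$ satisfying (i). The alternative found in Step 2 is (iii). As $\nabla a=0$, we have $a=f(S)-\lambda t+\frac12\mu t^2$, and (5) is (2).

**Converse.** Assume (2) and (i)–(iii). Then $T$ and the stated flux have the form (5), so (G) holds by (ii). Condition (i) gives (7) and $LK=0$. Also $m_t=0$, and (iii) gives $a_t(\rho e-\frac n2P)=0$. So (8), and with it (H), holds with $r=0$. ∎

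### Proof of Corollary 3

In (a) and (b), $P_\rho$ vanishes identically on no strip; in (b) this follows from (N). So (ii) says exactly that $f$, $\zeta$ and $\nabla\psi$ are independent of $S$. Then $\psi$ is a function of $x$ plus a function of $S$, and (2) is the stated linear combination.

In (c), condition (ii) is empty and $\lambda=\mu=0$. Changing $e$ alters (2) only by a term $\rho F(S)$, so we may take $e=-\kappa/\rho$. After an integration by parts, the terms of (2) containing $f$ give the first density listed.

The Killing fields of a connected manifold form a finite-dimensional space [10, Ch. VI, Theorem 3.3]. Hence so do the functions whose gradient is Killing. Expanding $\zeta(\cdot,S)$ and $\psi(\cdot,S)$ in bases of these spaces gives the other two families. ∎

## 4. Moving surfaces: proof of Theorem 2

If $P=P(\rho)$, take $e=e(\rho)$. Then (1) gives Kelvin's identity

$$
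(D_t+\mathcal L_u)u^\flat=\tfrac12d|u|^2-\rho^{-1}dP=-d\beta,\qquad \beta=e+P/\rho-\tfrac12|u|^2. \tag{10}
$$

So the forms in the theorem are conserved.

Conversely, let $\alpha$ be conserved. We use only that $R:=(D_t+\mathcal L_u)\alpha$ is closed for every field, together with an elementary fact:

> **(W)** If $\omega$ is an exterior form of degree less than $n$ and $k\wedge\omega=0$ for all covectors $k$, then $\omega=0$.

**Step 1: freezing the coefficients.** Fix $(t_0,x_0)$ and coordinates centred at $x_0$ with $g_{ij}(0)=\delta_{ij}$. Let $\iota_j$ denote contraction with $\partial/\partial x^j$. By (1) and the coordinate formula for $\mathcal L_u$,

$$R=-\rho^{-1}g^{ij}(\partial_jP)\,\alpha_{u^i}-\rho\,(\partial_ju^j)\,\alpha_\rho+du^j\wedge\iota_j\alpha+\text{kinematic terms}.$$

Apply $dR=0$ at $x=0$ to the field $z(Nx)$, divide by $N^2$, and let $N\to\infty$. Only terms in which both derivatives fall on $z$ survive. Hence $dR_0=0$ at the origin for every field, where

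$$R_0=-\rho^{-1}(\partial_iP)\,\alpha_{u^i}-\rho\,(\partial_ju^j)\,\alpha_\rho+du^j\wedge\iota_j\alpha .$$

Here, and in Steps 2–4, $\alpha$ means $\alpha(t_0,x_0,u,\rho,S)$. Each test below is evaluated at the origin, where the field has an arbitrary value $(u_*,\rho_*,S_*)$.

**Step 2: dependence on $\rho$.** Take $\rho,S$ constant and $u=u_*+\frac12(k\cdot x)^2k$. Then $dR_0=-\rho|k|^2\,k\wedge\alpha_\rho$, so $\alpha_\rho=0$ by (W). The condition $dR_0=0$ now reads

$$
d\big(\rho^{-1}(\partial_iP)\,\alpha_{u^i}\big)=du^i\wedge du^j\wedge\iota_j\alpha_{u^i}+dS\wedge du^j\wedge\iota_j\alpha_S. \tag{11}
$$

**Step 3: dependence on $u$.** Suppose $p\ge2$, and take $\rho,S$ constant in (11). The covectors $du^i$ are arbitrary and $p-1\le n-2$. Applying (W) twice therefore gives $\iota_j\alpha_{u^i}=\iota_i\alpha_{u^j}$. So $B_{ijl}=\iota_l\iota_j\alpha_{u^i}$ is symmetric in its first two indices and skew in its last two, and

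$$B_{ijl}=B_{jil}=-B_{jli}=-B_{lji}=B_{lij}=B_{ilj}=-B_{ijl}.$$

Thus $\alpha$ is independent of $u$.

Suppose $p=1$. Take $u$ constant and $(\rho,S)=(\rho_*,S_*)+\frac12(k\cdot x)^2(\rho',S')$, with arbitrary constants $\rho',S'$. Then (11) gives

$$(P_\rho\rho'+P_SS')\;k\wedge(k_i\alpha_{u^i})=0 .$$

Wherever $(P_\rho,P_S)\neq0$, every nonzero $k$ is thus an eigenvector of the matrix $\alpha_u$, so that matrix is scalar. By (N), $\alpha_\rho=0$ and continuity, it is scalar everywhere, and Lemma 4 applies.

In both cases,

$$\alpha=c(S)\,u^\flat+\eta(S),$$

with the convention that all terms containing $c$ are absent when $p\ge2$.

**Step 4: dependence on $S$.** Equation (11) has become

$$d(c/\rho)\wedge dP=dS\wedge du^j\wedge\iota_j\alpha_S .$$

The right side is linear in the arbitrary covectors $du^j$, and the left side does not contain them. So both sides vanish. The right side and (W) give $\iota_j\alpha_S=0$ for all $j$, that is, $\alpha_S=0$. The left side is then $-c\rho^{-2}P_S\,d\rho\wedge dS$, so $cP_S\equiv0$.

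**Step 5: dependence on $t$ and $x$.** Since $(t_0,x_0)$ was arbitrary, we have on $M$

$$\alpha=c(t,x)\,u^\flat+\eta(t,x),$$

where $c\equiv0$ unless $p=1$ and $P=P(\rho)$. In that exceptional case, (10) gives

$$R=\big(c_t+dc(u)\big)u^\flat-c\,d\beta+\eta_t+\mathcal L_u\eta .$$

The only term of $dR$ containing $d\rho$ is $-\rho^{-1}P_\rho\,dc\wedge d\rho$. By (N), $P_\rho\not\equiv0$, so $dc=0$. In all cases, therefore, $dR=0$ reads

$$c_t\,du^\flat+d\eta_t+\mathcal L_u\,d\eta=0\qquad\text{for every vector field }u .$$

Taking $u=0$ gives $d\eta_t=0$.

Next take $u$ to be the gradient of $\frac12\sum_i(x^i)^2$, in the coordinates of Step 1. Then $du^\flat=0$, and $u$ vanishes at $x_0$ with Jacobian $\mathrm{Id}$. So at $x_0$ we have $0=\mathcal L_u\,d\eta=(p+1)\,d\eta$. Hence $\eta$ is closed.

Finally, a field with $du^\flat\ne0$ gives $c_t=0$. As $M$ is connected, $c$ is constant. ∎

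## 5. Two remarks

**Constants of motion.** Theorem 3.3 of [1] also follows. The integral of $T$ is constant on every moving domain exactly when (3) vanishes identically, that is, when $h=0$, $q_u\,\delta P=0$ and $Lq=0$. By (N), the first two conditions give $q=q(t,x,S)$, and the third then gives $T=\rho f(S)$.

If the integral of $\alpha$ is constant on every closed moving $p$-surface, then $(D_t+\mathcal L_u)\alpha$ is closed, by Stokes' theorem. By §4, the only nontrivial possibility is the circulation of a barotropic fluid.

**Hypothesis (N) is necessary for Theorem 1.** Suppose $P$ is constant on a strip, and let $F(S)\not\equiv0$ be supported in the corresponding interval. Then (3) vanishes for $T=\rho F(S)|u|^4$. This density is conserved but is not of the form (2).
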